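\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\0}{\mathbf 0}
\newcommand{\bt}{\mathbf t}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\mo}{\mathring\mu}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SSup}{SS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
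\newtheorem{ques}[thm]{Question}

\title{Hypersurface Singularities and the Twisted Swing\footnote{AMS subject classifications 32S25, 32S55, 32S40, 32S60.\newline
keywords: Milnor fiber, L\^e number, polar quotient, Cerf diagram, vanishing cycles, hypergeometric sheaf}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\^e and Massey proved that the lowest reduced Betti number of the Milnor fiber of a non-isolated hypersurface singularity is smaller than the top L\^e number, unless the singularity is a $\mu$-constant family. We show that the difference is at least $m-1$, where $m$ is the multiplicity of the function along any top-dimensional component of its critical locus. This holds over every field. It follows from a stronger bound in terms of polar quotients, which is attained in every dimension.
\end{abstract}

\section{Introduction and Previous Results}\label{sec:intro}

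Let $f:(\U,\0)\to(\C,0)$ be a non-constant analytic function on a small neighborhood of the origin in $\C^{n+1}$, whose critical locus $\Sigma f$ has dimension $s\geq1$ at $\0$. Our results are already new when $\Sigma f$ is a line. The reduced homology of the Milnor fiber $F_f$ lies in degrees $n-s,\dots,n$ (see \cite{KM}), and we are concerned with the lowest of these. Coefficients are taken in an arbitrary field $\K$, and we put
$$\tilde b_j:=\dim\widetilde H_j(F_f;\K).$$

We begin by fixing coordinates. Write $\bt=(z_0,\dots,z_{s-1})$, and regard $f$ as a family of functions $f_\bt$ of the remaining $d:=n+1-s$ variables. We assume only that $f_0$, the member with $\bt=0$, has an isolated critical point at the origin.

For small generic $\bt$, the critical points of $f_\bt$ are of two kinds. Those in $V(f)$ lie on the $s$-dimensional components $\nu$ of $\Sigma f$. The germ of $f_\bt$ at such a point is the \emph{transversal singularity} along $\nu$, and $\mo_\nu$ denotes its Milnor number. The sum of these Milnor numbers is the L\^e number
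$$\lambda^s=\sum_\nu\mo_\nu\,\big(\nu\cdot V(\bt)\big)_\0 .$$
The other critical points lie on the $s$-dimensional relative polar variety $\Gamma$. When $s=1$, there is one more L\^e number, $\lambda^0=(\Gamma\cdot V(\partial f/\partial z_0))_\0$, and
\begin{equation}\label{eq:euler}
\tilde b_n-\tilde b_{n-1}=\lambda^0-\lambda^1 .
\end{equation}
See \cite{Le1} and \cite{Ma1} for these facts.

Following \cite{LM1}, we say that we are in the {\bf trivial case} if $\Gamma=\emptyset$. By the non-splitting theorem \cite{Ga,La,Le2}, this means that $\Sigma f$ is smooth, is transverse to $V(\bt)$, and parametrizes a family with constant Milnor number; see \cite{LM2}. In the trivial case, $\tilde b_{n-s}=\lambda^s$.

There are two general bounds on $\tilde b_{n-s}$. The first is due to Siersma \cite{Si2} for $s=1$, and to Maxim, P\u aunescu and Tib\u ar \cite{MPT} for arbitrary $s$.

\begin{thm}\label{thm:siersma}
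The group $\widetilde H^{n-s}(F_f)$ embeds in the direct sum, over $\nu$, of the invariants of the vertical monodromy on the transversal vanishing cohomology. In particular, $\tilde b_{n-s}\leq\sum_\nu\mo_\nu$.
\end{thm}

The second is the main theorem of L\^e and Massey \cite{LM1,LM2}.

\begin{thm}\label{thm:LM}
Outside the trivial case, $\tilde b_{n-s}\leq\lambda^s-1$.
\end{thm}

If the components of $\Sigma f$ are smooth and the coordinates are generic, Theorem~\ref{thm:siersma} gives only $\tilde b_{n-s}\le\lambda^s$, unless one knows the vertical monodromies, and these may be trivial. More is known for particular transversal types \cite{Si1,dJ}, for small L\^e numbers \cite{Ma2}, and in terms of further monodromy or deformation data \cite{Ti,ST,MPT}. For a smooth critical locus, we know of no general numerical improvement of Theorem~\ref{thm:LM}.

So the question is: how large must the \emph{defect} $\lambda^s-\tilde b_{n-s}$ be? It need not grow with $\lambda^s$; in Example~\ref{ex:node} it is at most $3$ while $\lambda^1=2^n$. We will show that it does grow with the transversal multiplicity.

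\medskip

To state the precise bound, we need Teissier's polar quotients. Let $g$ be a germ with an isolated critical point and critical value $0$, and let $\ell$ be a generic linear form. The polar curve of $g$ is the critical locus of $(\ell,g)$. Let $q(g)$ be the minimum, over its branches, of $\ord g/\ord\ell$.

\begin{prop}\label{prop:teissier}
The polar curve is reduced, and $q(g)$ depends only on the analytic type of $g$. One has $q(g)\geq\mult g$. If $\mult g\ge3$, then $q(g)$ is unchanged by adding squares of new variables. In particular, $q(g)\geq3$ unless $g$ is a Morse germ.
\end{prop}

\begin{proof}
The first sentence is proved in \cite{Te}, together with the fact that $\ord\ell$ is the multiplicity of the branch. The latter gives $q(g)\ge\mult g$. Take $\ell=x_1$. The polar curve of $g+z^2$ with respect to $\ell+az$ is the graph of $z=\frac a2\,\partial g/\partial x_1$ over the polar curve of $g$. On it $\ord z=\ord g-\ord\ell$. So, if $q(g)>2$, the new terms change neither order. The last assertion now follows from the splitting lemma.
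\end{proof}

Put $q_0:=q(f_0)$. Let $q_\nu$ be the value of $q$ for the transversal singularity at a general point of $\nu$, and let $m_\nu$ be the multiplicity of $f$ at a general point of $\nu$. Since $\mult f_0\geq\mult_\0f\geq m_\nu$, we have
$$k_\nu:=\big\lceil\min(q_0,q_\nu)\big\rceil-1\ \geq\ m_\nu-1\ \geq\ 1 .$$

\begin{main}
Suppose that we are not in the trivial case. Then, for every $s$-dimensional component $\nu$ of $\Sigma f$ and every field $\K$,
$$\tilde b_{n-s}\ \leq\ \lambda^s-k_\nu\ \leq\ \lambda^s-m_\nu+1 .$$
If $s=1$, then also $\tilde b_n\leq\lambda^0-k_\nu\leq\lambda^0-m_\nu+1$.
\end{main}

\begin{rem}
Theorem~\ref{thm:LM} is the statement that the defect is at least $1$. The Main Theorem improves on it whenever some transversal singularity is not a Morse singularity (Corollary~\ref{cor:one}). The numbers $k_\nu$ are calculated from polar curves, and no monodromy has to be known.

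For $s=1$, the bound $\lambda^1-k_\nu$ is attained for every $n$ and every value of $k_\nu$. The weaker bound $\lambda^1-m_\nu+1$ is attained when $n=1$. For every $n\geq2$ and every multiplicity, it is within $1$ of the best bound that depends on $\lambda^1$ and $m_\nu$ alone. We have not decided whether this last unit can be gained; see Section~\ref{sec:cqc}.
\end{rem}

The proof in \cite{LM1} uses the swing of L\^e and Perron \cite{LP} to carry a polar vanishing cycle once around $V(f)$. The connectivity of the Dynkin diagram \cite{Ga,La} then shows that the cycle has moved. We need to show that $k_\nu$ successive turns give independent cycles.

If they do not, then a polynomial $P$ of small degree $k$ in the monodromy kills all the polar cycles. From $P$ we build a hypergeometric sheaf, using Levelt's companion matrices \cite{BH}, and we convolve with it in the manner of Katz \cite{Ka}. With these twisted coefficients, the polar cycles come back unchanged after $k$ turns. We then tilt the lines of the Cerf diagram into the curves $v=(w+\xi u)^k$ and follow the cycles along the polar curve, adapting the argument of Gabrielov and Lazzeri. This contradicts the connectedness of that curve.

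Section~\ref{sec:swing} constructs the twisted swing, and Section~\ref{sec:polar} carries out the tilting. Section~\ref{sec:main} deduces the Main Theorem and a consequence for the perverse sheaf of vanishing cycles. The final section contains examples and questions.

\section{The Twisted Swing}\label{sec:swing}

We write $\D_r$ for the closed disk of radius $r$ centered at $0$, and $\SSup$ for the micro-support \cite{KS}. Real and complex cotangent bundles are identified as usual.

We first recall two standard facts. Fix a degree $j$. Let $\cK$ be a constructible complex on a closed disk $\D$, locally constant outside finitely many interior points $b$. For any other point $w$, put $V_w:=H^j(\cK_w)^*$. If $U$ is a small disk about $b$ and $w\in U-\{b\}$, put
$$\Phi_b:=H^{j+1}(U,\{w\};\cK).$$
The \emph{vanishing space} $N_b\subseteq V_w$ is the image of $\Phi_b^*$ under the dual of the coboundary map. Equivalently, it is the annihilator of the image of $H^j(\cK_b)$. The local monodromy therefore satisfies
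\begin{equation}\label{eq:PL}
(T_b-1)V_w\subseteq N_b .
\end{equation}
We transport the $N_b$ and $T_b$ to the fiber $V$ over a base point, along a distinguished system of paths.

\begin{lem}\label{lem:disk}
Suppose that $H^*(\D;\cK)=0$. Then $N_b\cong\Phi_b^*$ and $V=\bigoplus_bN_b$. A vector which is fixed by a product of distinct $T_b$ is fixed by each factor.
\end{lem}

\begin{proof}
We have $V^*\cong H^{j+1}(\D,\text{base point};\cK)\cong\bigoplus_b\Phi_b$. For the last assertion, write
$$T_1\cdots T_r\Delta-\Delta=\sum_i(T_i-1)T_{i+1}\cdots T_r\Delta .$$
By \eqref{eq:PL} the terms lie in independent subspaces. If the sum vanishes, then each term does, and we conclude by descending induction on $i$.
\end{proof}

\begin{lem}[Zariski--van Kampen]\label{lem:zvk}
Let $\Xi\subseteq\C$ be open and connected. Let $D$ be a closed analytic curve in $\Xi\times\D_r$, contained in $\Xi\times\D_{r'}$ for some $r'<r$. Then $\pi_1(\Xi\times\D_r-D)$ is generated by the fundamental group of a generic fiber over $\Xi$, together with $\pi_1(\Xi\times\{r\})$.
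\end{lem}

\begin{proof}
Loops can be moved off the special fibers. The rest of the complement is a fiber bundle, with the section $w=r$.
\end{proof}

\medskip

Now fix a polynomial $P\in\K[X]$ of degree $k\geq1$, with $P(1)=0$ and $P(0)\neq0$. After scaling, we may write
$$P(X)=X^k-1+\sum_{i=0}^{k-1}c_iX^{i+1},\qquad\text{where }\ \sum_ic_i=0\ \text{ and }\ 1+c_{k-1}\neq0 .$$
Let $M$ be a vector space with basis $r_0,\dots,r_{k-1}$, the indices being read modulo $k$. Define automorphisms $\alpha$ and $\beta$ of $M$ by
$$\alpha r_i=r_{i+1}+c_ir_0,\qquad \beta r_i=r_{i+1}.$$
The functional $\varepsilon$ given by $\varepsilon(r_i)=1-(c_0+\dots+c_{i-1})$ is $\alpha$-invariant, and $\varepsilon(r_0)=1$.

Let $\cM$ be the following local system on $\C-\{0,1\}$. It is constant, with fiber $M$, on the plane slit along $[0,\infty)$. A section continued upward across $(0,1)$ is multiplied by $\alpha$, and one continued upward across $(1,\infty)$ is multiplied by $\beta$. On the slit, we always read sections from the upper side.

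The monodromy $\beta\alpha^{-1}$ about $1$ is the identity modulo $\K r_0$. Hence we can extend the dual $\cM^*$ to a sheaf on $\C$ by giving it the stalk $\K\varepsilon$ at $0$ and the stalk $r_0^\perp$ at $1$. Pull this sheaf back to $\{(v,y)\in\C^2: y\neq0\}$ by the map $v/y^k$. Since $\beta^k=1$, the pull-back extends as a local system across $\{y=0,\ v\neq0\}$. Finally, extend by zero at the origin. Call the resulting sheaf $\cH$, and write $\cH_y$ for its restriction to $\C\times\{y\}$.

\begin{lem}\label{lem:H}
\noindent{\rm a)} If $|y|^k\leq r$, then $H^*(\D_r\times\{y\};\cH)=0$.

\noindent{\rm b)} If $|v|\leq r^k$, then $H^*(\{v\}\times\D_r;\cH)=0$.

\noindent{\rm c)} Near a point with $v\ne y^k$, the sheaf $\cH$ is pulled back from the $v$-line. At a point with $v=y^k$, including the origin, $\SSup(\cH)$ consists of multiples of $d(v-y^k)$.
\end{lem}

\begin{proof}
When $y=0$ in a), or $v=0$ in b), we have a local system on a punctured disk extended by zero, and this has no cohomology.

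For a) with $y\neq0$, retract onto the segment $[0,y^k]$. The cohomology is that of $\K\varepsilon\oplus r_0^\perp\to M^*$, which is an isomorphism. For b) with $v\neq0$, retract onto the $k$ segments joining $0$ to the $k$-th roots of $v$. The cohomology is that of $M^*\to\bigoplus_iM^*/r_i^\perp$, which is again an isomorphism.

In c), only the origin needs an argument. If $k=1$, then $\cH$ is the constant sheaf on $\{v\neq y\}$ extended by zero, and the claim is clear. If $k\geq2$, every limit at the origin of conormals to the curves $v=0$ and $v=y^k$ is a multiple of $dv$. So $dy$ is a non-degenerate covector there. By a), the vanishing cycles of $\cH$ along $y$ are zero at the origin. Therefore the cotangent space at the origin is not a component of $\SSup(\cH)$, and c) follows.
\end{proof}

Let $\cR$ be a sheaf on $\D_\eta$ which is locally constant outside $0$ and finitely many other interior points $a_1,\dots,a_l$. Assume that its stalks embed in the nearby stalks. Choose $0<\delta^k<v_1<\min|a_i|$. Choose simple paths $\sigma_i$ from $a_i$ to $v_1$, which lie in $|v|>v_1$ and are disjoint, apart from their common end point.

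Let $L$ be the dual of the stalk of $\cR$ at $v_1$, and let $T$ be its counterclockwise monodromy about $0$. Assume that the stalk at $a_i$, transported along $\sigma_i$, is the annihilator of a non-zero vector $\Delta_i\in L$.

Let $\cK$ be the direct image of $\cR(v)\otimes\cH(v,y)$ on the disk $|y|^k<\eta$. Thus $\cK_y=R\Gamma(\D_\eta;\cR\otimes\cH_y)$. We take $j=1$. The singular points of $\cK$ are $0$ and the $k$-th roots of the $a_i$. Prolong each $\sigma_i$ along the real axis to $\delta^k$. The $k$-th roots of these paths join the $kl$ non-zero singular points to the circle $|y|=\delta$.

\begin{lem}[{\bf The Twisted Swing}]\label{lem:swing}
Suppose that $P(T)\Delta_i=0$ for all $i$. Then the vanishing spaces of the $kl$ non-zero singular points, transported along these paths, are fixed pointwise by the monodromy along the circle $|y|=\delta$.
\end{lem}

\begin{proof}
The space $V_y$ is computed by cellular chains with coefficients in $L\otimes M$. A boundary term at a singular point is discarded if it annihilates the stalk there.

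Suppose that $y^k$ lies on $\sigma_i$, and put $\Delta=\Delta_i$. Let $\chi$ be the part of $\sigma_i$ from $a_i$ to $y^k$, with the coefficient $\Delta\otimes r_0$, where $r_0$ is read at the end point $y^k$. Then $\chi$ is a cycle. When $y^k$ is close to $a_i$, the first cohomology of a small disk about $a_i$ is
$$(L^*/\Delta^\perp)\otimes(M^*/r_0^\perp),$$
and it is zero when $y^k=a_i$. So $\chi$ spans the vanishing space. As $y$ follows one of our paths, the cycles $\chi$ form a flat family. We may therefore suppose that $y^k=\delta^k$.

Now let $y$ go once around its circle, counterclockwise. The end point $y^k$ turns $k$ times. We follow it by inserting into $\chi$ an arc of the circle $|v|=v_1$. At the end, $\chi$ has become a cycle $\chi'$ which runs from $a_i$ to $v_1$, goes $k$ times around that circle, and then runs from $v_1$ to $\delta^k$.

The $M$-coefficient on the last segment is still $r_0$. Since $\beta^k=1$, the coefficient on the first part is unchanged. On the successive turns, the coefficients are $T^h\Delta\otimes r_h$, for $h=0,\dots,k-1$. On the last segment, the coefficient is $T^k\Delta\otimes r_0$. Hence, putting
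$$\Theta:=\sum_{h=0}^{k-1}T^h\Delta\otimes r_h,$$
we have
$$\chi'-\chi=(\text{circle})\,\Theta+[v_1,\delta^k]\,\big((T^k-1)\Delta\otimes r_0\big).$$

On the other hand, the disk $\D_{v_1}$, slit along $[0,v_1]$ and given the coefficient $\Theta$, has boundary
$$(\text{circle})\,\Theta+[v_1,\delta^k]\,(T\otimes\beta-1)\Theta+[\delta^k,0]\,(T\otimes\alpha-1)\Theta .$$
By the definitions of $\alpha$ and $\beta$,
$$(T\otimes\beta-1)\Theta=(T^k-1)\Delta\otimes r_0,\qquad (T\otimes\alpha-1)\Theta=P(T)\Delta\otimes r_0=0 .$$
Thus $\chi'-\chi$ is a boundary.
\end{proof}

\section{Following Cycles along the Polar Curve}\label{sec:polar}

Let $h:(\C^d,\0)\to(\C,0)$ have an isolated critical point. Let $g$ be a holomorphic function which is uniformly close to $h$ on a fixed neighborhood of a Milnor ball. We use the standard description of vanishing homology; see \cite{AGV,Lo}.

Let $L$ be the reduced homology, in degree $d-1$, of a smooth fiber of $g$. A distinguished system of paths to the critical values gives a decomposition $L=\bigoplus_cL_c$, where $L_c$ is the vanishing homology of the critical point $c$. Each $c$ has a Picard--Lefschetz operator $T_c$ on $L$. It satisfies $(T_c-1)L\subseteq L_c$, and it restricts to the Milnor monodromy on $L_c$. It is the identity on $L_{c'}$ when $c'\ne c$ lies in the same fiber as $c$.

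\begin{prop}\label{prop:key}
Let $k$ be an integer with $1\leq k<q(h)$. The following holds for every $g$ sufficiently close to $h$. Suppose that $g$ has at least two critical points, and that one of them, $p$, satisfies $q\big(g-g(p),p\big)>k$. Then there is no $P\in\K[X]$ of degree $k$, with $P(1)=0\neq P(0)$, such that
$$P(T_p)L_c=0\quad\text{for all }c\neq p .$$
\end{prop}

For $k=1$, this is a form of the connectivity theorem of Gabrielov and Lazzeri. The proof occupies the rest of this section. Suppose that such a $P$ exists, and let $\cH$ be the corresponding sheaf.

\subsection*{General position}

Choose linear coordinates so that $x_1$ is generic for $h$. Put
$$g_1:=\partial g/\partial x_1,\qquad \Gamma_g:=V(\partial g/\partial x_2,\dots,\partial g/\partial x_d),$$
and define $\Gamma_h$ in the same way. The closeness that we require below depends only on $h$, $k$ and these coordinates. We are therefore free to perturb $g$ slightly.

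By small translations, we arrange that $p=\0$ and $g(\0)=0$. Next, we add to $g$ a small generic polynomial vanishing to high order at $\0$. This preserves the analytic type of $g$ at $\0$, and it makes the other critical points non-degenerate, with distinct non-zero critical values $a_1,\dots,a_l$. We call these the \emph{outer} points. Finally, we compose $g$ with a generic linear map near the identity. By Sard's theorem, $\Gamma_g$ is then smooth and reduced away from $\0$. Also $x_1$ is generic for the germ of $g$ at $\0$, so that
\begin{equation}\label{eq:inner}
\ord g>k\ord x_1\quad\text{on every branch of $\Gamma_g$ at $\0$.}
\end{equation}

The operator $T:=T_p$ is now the monodromy about $0$. The new outer points come from the old points $c\neq p$. So, for a suitable distinguished system of paths, their vanishing cycles lie in the old $L_c$, and hence in $\ker P(T)$. This kernel is stable under $T$ and, by the Picard--Lefschetz formula, under the outer monodromies. Consequently,
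\begin{equation}\label{eq:killed}
P(T)\Delta=0\quad\text{for every outer vanishing cycle $\Delta$, along every path.}
\end{equation}

\subsection*{The constants}

Choose $0<\eta\ll\epsilon\ll R\ll1$ as in \cite{Le1}, and put
$$B:=\{\|x\|\leq R,\ |x_1|\leq\epsilon,\ |g|\leq\eta\},\qquad \Psi:=(x_1,g):B\to\D_\epsilon\times\D_\eta .$$
We use the coordinates $(u,v)$ on the target. The choice is made for $h$, and the following properties persist for nearby $g$. The restriction of $\Psi$ to the sphere $\|x\|=R$ is a submersion. The curve $\Gamma_g\cap B$ misses the sphere and the face $|x_1|=\epsilon$. The map $g:B\to\D_\eta$ represents the Milnor fibration and its deformation. Let $C:=\Psi(\Gamma_g\cap B)$ be the Cerf diagram.

Let $\hG_g$ be the normalization of the curve $\{(x,y):x\in\Gamma_g\cap B,\ y^k=g(x)\}$. On it we have the functions $u=x_1$ and $y$, and the meromorphic functions
$$\xi:=\frac{dy}{du}=\frac{g_1}{ky^{k-1}},\qquad w:=y-\xi u .$$
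They satisfy
\begin{equation}\label{eq:legendre}
dw=-u\,d\xi .
\end{equation}
Put $\theta:=(\xi,w)$. Geometrically, the curve $v=(w+\xi u)^k$ is the member of our family which is tangent to $C$ at the given point.

Define $\hG_h$ in the same way. On each of its branches, $y$ is asymptotic to a constant times $u^{a}$, with $a\geq q(h)/k>1$. So, when $\epsilon$ and $\eta$ are small, $\xi$ and $w$ are finite on $\hG_h$ and vanish only over the origin. Moreover, $y/u$ tends to $0$ there. We can therefore choose positive numbers $w_0,\xi_0,\epsilon_1,\rho$, in this order, such that
$$(2w_0)^k<\eta,\qquad 4\xi_0\epsilon<w_0,\qquad \epsilon_1<\epsilon,\qquad \rho<\epsilon_1/2,$$
and such that, on $\hG_h$,
\begin{gather*}
|y|\geq w_0/4\ \Rightarrow\ |\xi|>2\xi_0,\qquad\quad
|u|\leq\epsilon_1\ \Rightarrow\ |\xi|<\xi_0\ \text{ and }\ |y|\leq\xi_0|u|/4,\\
|u|\geq\epsilon_1\ \Rightarrow\ |w|>2\xi_0\rho .
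\end{gather*}

Now let $g$ tend to $h$. Since $\Gamma_h$ is reduced, outside any given neighborhood of the origin the curve $\hG_g$ and its functions converge to those of $h$. Inside a small neighborhood, $u$ and $y$ are small. Hence, for $g$ close enough to $h$, the following hold on $\hG_g$.

\begin{itemize}
\item[(A)] If $|\xi|\leq2\xi_0$, then $|y|<w_0/4$ and $|w|\leq3w_0/4$.
\item[(B)] If $|u|\leq\epsilon_1$, then $|y|<\xi_0\epsilon_1/2$. If, in addition, $\xi_0\leq|\xi|<\infty$, then $|u|<\epsilon_1$ and $|w|\leq\rho|\xi|/2$.
\item[(C)] If $|u|\geq\epsilon_1$, then $|w|>2\xi_0\rho$.
\end{itemize}
Every component of $\hG_g$ reaches the boundary, where it is close to $\hG_h$. So $\xi$ and $w$ are non-constant on every component.

We need one more consequence of closeness. Take a Milnor ball, inside $B\cap\{|x_1|<\epsilon_1\}$, for the reduced complete intersection curve $\Gamma_h$. We may assume that it contains all the critical points of $g$. The Milnor fiber of $\Gamma_h$ is connected \cite{Ha}. The part of $\Gamma_g$ in this ball is a limit of such Milnor fibers, so it too is connected. As it is smooth away from $\0$, we obtain:

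\begin{itemize}
\item[(D)] The outer points lie in $|u|<\epsilon_1$. An irreducible component of $\Gamma_g\cap B\cap\{|u|<\epsilon_1\}$ which contains an outer point also contains $\0$.
\end{itemize}

\subsection*{Two families of curves}

We treat small and large values of $\xi$ separately. Put
\begin{align*}
Z_0&:=\D_\epsilon\times\D_\eta, & \Omega_0&:=\{(\xi,w):|\xi|<2\xi_0,\ |w|\leq w_0\},\\
Z_1&:=\D_{\epsilon_1}\times\C, & \Omega_1&:=\{(\xi,w):|\xi|>\xi_0,\ |w|\leq\rho|\xi|\}.
\end{align*}
Let $\cG_0:=R\Psi_*\K_B$. This complex is locally constant on $Z_0-C$. At an interior point $(u,v)$, its micro-support consists of multiples of the covectors $dv-g_1(x)\,du$, where $x\in\Gamma_g\cap\Psi^{-1}(u,v)$.

By (B), the part of $C$ over $\D_{\epsilon_1}$ stays away from $|v|=\eta$. So the restriction of $\cG_0$ to $\D_{\epsilon_1}\times\D_\eta$ extends to a complex $\cG_1$ on $Z_1$ which is locally constant off $C$.

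For $i=0,1$, let $\cK_i$ be the direct image on $\Omega_i$ of the complex
$$\cG_i(u,v)\otimes\cH(v,\,w+\xi u)\qquad\text{on }Z_i\times\Omega_i .$$
Locally on $\Omega_1$, both factors are locally constant for large $|v|$. We may thus replace the factor $\C$ of $Z_1$ by a large closed disk, and treat the projection as proper.

Let $D_i\subseteq\Omega_i$ be the union of $\{w=0\}$ and the image under $\theta$ of the part of $\hG_g$ lying over $Z_i$. By (A) and (B), $D_i$ is a closed analytic curve. It satisfies the hypothesis of Lemma~\ref{lem:zvk}, provided that we use the coordinates $(\xi,w/\xi)$ when $i=1$.

\begin{lem}\label{lem:ss}
\noindent{\rm a)} $\SSup(\cK_i)$ contains no non-zero multiple of $d\xi$.

\noindent{\rm b)} $\cK_i$ is locally constant off $D_i$. Near a smooth point of $D_i$ with $w\neq0$, the curve $D_i$ is transverse to the lines $\xi=\text{\rm const}$, and the cohomology sheaves of $\cK_i$ are locally constant along $D_i$.

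\noindent{\rm c)} On $\Omega_0\cap\Omega_1$, we have $D_0=D_1$, and there is a restriction morphism $\cK_0\to\cK_1$ whose cone is locally constant.
\end{lem}

\begin{proof}
We first check the boundary of $Z_i$. For $(\xi,w)\in\Omega_0$ and $|u|\le\epsilon$, we have $|w+\xi u|\leq3w_0/2$. So the curve $v=(w+\xi u)^k$ misses the face $|v|=\eta$. Recall also that $C$ misses the face $|u|=\epsilon$. For $(\xi,w)\in\Omega_1$ and $|u|=\epsilon_1$, we have $|w+\xi u|>\xi_0\epsilon_1/2$. By (B), the curve $v=(w+\xi u)^k$ does not meet $C$ on this face.

Extend $\cG_i$ by zero, and put $\mathcal E:=\cG_i(u,v)\otimes\cH(v,y)$ on $\C^3$. We use the estimates of \cite[\S5.4]{KS} for proper direct images, submersions and non-characteristic tensor products. Consider a non-zero covector in $\SSup(\cK_i)$ at $(\xi,w)$. By the first two estimates, it equals $b(dw+u\,d\xi)$ for some $b\neq0$ and some $(u,v)\in Z_i$, where
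$$b\,(dy-\xi\,du)\in\SSup(\mathcal E)\quad\text{at }(u,v,y),\qquad y=w+\xi u .$$
This proves a).

Since $b\neq0$, Lemma~\ref{lem:H}c) shows that $v=y^k$. Suppose that $(u,v)\notin C$. Then $\SSup(\cG_i)$ contains only multiples of $du$ at this point. But a sum of multiples of $du$ and $d(v-y^k)$ cannot equal $b(dy-\xi\,du)$. Thus $(u,v)\in C$ and, by the first paragraph, it is an interior point of $Z_i$.

The micro-supports of the two factors of $\mathcal E$ now consist of multiples of
$$dv-g_1(x)\,du\qquad\text{and}\qquad dv-ky^{k-1}dy,$$
respectively. These are proportional only if $g_1(x)=0$ and $y=0$. In that case $x$ is a critical point with $g(x)=0$, so $x=\0$ and $w=0$. In every other case, $b(dy-\xi\,du)$ is a linear combination of two such covectors. This forces $y^{k-1}\neq0$ and $\xi=g_1(x)/(ky^{k-1})$.

Hence $(\xi,w)\in D_i$. If $w\ne0$, our covector is a multiple of $dw+u\,d\xi$, where $u$ is evaluated at a point of $\hG_g$ over $(\xi,w)$. By \eqref{eq:legendre}, this covector is conormal to $D_i$ wherever $D_i$ is smooth. Now b) follows from \cite[\S8.4]{KS}.

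On $\Omega_0\cap\Omega_1$, we may compute $\cK_1$ on $\D_{\epsilon_1}\times\D_\eta$, because both factors are locally constant for $|v|\geq\eta$. This gives the restriction morphism. Up to a shift, its cone is the direct image obtained by cutting off $\cG_0$ to $\epsilon_1<|u|\leq\epsilon$. The argument above applies to this cone. A non-zero covector in its micro-support would come from a point of $\hG_g$ with $|u|\geq\epsilon_1$ and $|w|\leq2\xi_0\rho$. By (C), there is no such point. For the same reason, $D_0=D_1$ there.
\end{proof}

We use the notation of Section~\ref{sec:swing} on each disk $\xi=\text{const}$, with $j=d$. Let $\cV_i$ be the local system on $\Omega_i-D_i$ whose stalks are dual to those of $H^d(\cK_i)$.

The curve $D_0$ meets $\{\xi=0\}$ at $w=0$ and at the $k$-th roots of the $a_i$. The outer points are non-degenerate and have distinct values. So, near each of the $kl$ non-zero points, $D_0$ is a smooth graph over the $\xi$-line. We call these graphs the \emph{outer branches}. Fix $\delta$ as in Section~\ref{sec:swing}. For small $\xi$, the rest of $D_0$ lies in $|w|<\delta$.

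\begin{lem}\label{lem:sub}
There is a local subsystem $\cN_0\subseteq\cV_0$ which contains the vanishing spaces of the outer branches and has the following property. If $\xi$ is small, $(\xi,b)\in D_0$ and $|b|<\delta$, then $N_b\cong\Phi_b^*$ and $N_b\cap\cN_0=0$.
\end{lem}

\begin{proof}
We first claim that $H^*(\{\xi\}\times\D_{w_0};\cK_0)=0$. By Lemma~\ref{lem:ss}a), and because $D_0$ misses $|w|=w_0$, this cohomology is independent of $\xi$. For $\xi=0$, it is
$$H^*(\D_\eta;Rg_*\K_B\otimes\mathcal J),$$
where $\mathcal J$ is the direct image on the $v$-disk of $\cH|_{\D_\eta\times\D_{w_0}}$. By Lemma~\ref{lem:H}b), $\mathcal J$ is zero for $|v|\leq w_0^k$. On the half-open annulus $w_0^k<|v|\leq\eta$, both factors are locally constant. So the tensor product has no cohomology on any radius, and the claim follows. We may therefore apply Lemma~\ref{lem:disk} on every disk $\{\xi\}\times\D_{w_0}$.

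Let $\cR$ be the sheaf on $\D_\eta$ whose stalks are the reduced cohomology groups, in degree $d-1$, of the fibers of $g$. There is a triangle $\K\to Rg_*\K_B\to\cR[1-d]$. The constant sheaf contributes nothing to $\cK_0|_{\xi=0}$, by Lemma~\ref{lem:H}a). Thus $\cK_0|_{\xi=0}$ is the complex of Lemma~\ref{lem:swing}, shifted by $1-d$. That lemma applies, by \eqref{eq:killed}. We choose its paths inside $|v|<w_0^k$, and continue their $k$-th roots to a common base point on $|w|=\delta$.

Let $N$ be the sum of the $kl$ vanishing spaces so obtained. It is fixed pointwise by the monodromy along $|w|=\delta$. By Lemma~\ref{lem:ss}b), the same is true for all small $\xi$. For such $\xi$, complete our paths to a distinguished system. Lemma~\ref{lem:disk} gives
$$V=N\oplus\bigoplus_{|b|<\delta}N_b,\qquad N_b\cong\Phi_b^* .$$
The monodromy along $|w|=\delta$ is the product of the $T_b$ with $|b|<\delta$. By Lemma~\ref{lem:disk} again, each of these fixes $N$ pointwise. By \eqref{eq:PL}, $N$ is stable under the monodromies of the outer branches.

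So $N$ is stable under the fundamental group of a generic fiber. As $\{|\xi|<2\xi_0\}$ is simply connected, Lemma~\ref{lem:zvk} shows that $N$ defines a local subsystem $\cN_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lem:ss}c), on the overlap there is a morphism $\iota:\cV_1\to\cV_0$. The groups $\Phi_b$ of $\cK_0$ and $\cK_1$ agree there, so $\iota$ maps each vanishing space onto the corresponding one. By Lemma~\ref{lem:zvk}, the map
$$\pi_1(\Omega_0\cap\Omega_1-D_1)\to\pi_1(\Omega_1-D_1)$$
is surjective. Hence $\iota^{-1}(\cN_0)$ extends to a local subsystem $\cN_1\subseteq\cV_1$ on all of $\Omega_1-D_1$.

Let $Y$ be the part of $\hG_g$ where $|u|<\epsilon_1$. By (A) and (B), $\theta$ maps every point of $Y$ with $\xi\neq\infty$ into some $\Omega_i$. Call such a point \emph{general} if $w\neq0$ and $D_i$ is smooth at its image. The other points form a closed countable set, whose removal does not disconnect any component of $Y$.

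Call a general point \emph{marked} if the vanishing space at its image is contained in $\cN_i$. On the overlap, the conditions for $i=0$ and $i=1$ agree, by the definition of $\cN_1$. By Lemma~\ref{lem:ss}b), being marked is a locally constant condition. So it is constant on the general points of each connected component of $Y$.

Take a component of $Y$ which contains a point lying over an outer critical point. This point is marked, so all general points of the component are marked. By (D), the component also contains a point lying over $\0$. By \eqref{eq:inner}, $\xi$ and $w$ both vanish at that point. Choose a nearby general point $(x,y)$ at which $y\neq0$ and $d\xi\neq0$. Let $(\xi,b)$ be its image. Then $\xi$ is small and $|b|<\delta$. As the point is marked, Lemma~\ref{lem:sub} gives $\Phi_b=0$.

We show that this is false. By the projection formula, the restriction of $\cK_0$ to this value of $\xi$ is the direct image of the sheaf $\cH(g(x),y)$ on $B\times\C$ under the function $y-\xi x_1$. Near our point, this sheaf is locally constant on and off the smooth hypersurface $S=\{y^k=g(x)\}$. Its stalk on $S$ is a hyperplane in the nearby stalk. So its normal Morse group along $S$ is one-dimensional and lies in degree $1$.

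The curve $\Gamma_g$ is smooth and reduced at $x$, and $d\xi\neq0$. Hence $(x,y)$ is a non-degenerate critical point of $y-\xi x_1$ on $S$, which has dimension $d$. By stratified Morse theory \cite{GM}, the local Morse group at this point is one-dimensional and lies in degree $d+1$. It is a direct summand of $\Phi_b$, and so $\Phi_b\ne0$. This contradiction proves the proposition.
\end{proof}

\section{The Main Theorem}\label{sec:main}

We return to $f$. To apply Proposition~\ref{prop:key}, we first need to see $\widetilde H^{n-s}(F_f)$ inside the cohomology of a fiber of $f_\bt$. The argument below is a sheaf-theoretic form of the ordinary swing, as used in \cite{LM1}. Recall that $n-s=d-1$.

Take a Milnor ball $B$ for $f_0$, and a much smaller ball $\mathbb B$ in the $\bt$-space. Over a small disk in the $v$-line, the fibers of the map $(\bt,f)$ on $\mathbb B\times B$ have reduced cohomology only in degree $d-1$. These groups form a sheaf $\cR$. Its stalk at any point is the annihilator, in the cohomology of a nearby smooth fiber, of the cycles which vanish at that point. In particular, the stalks of $\cR$ embed in the nearby stalks. So a section over a connected set is determined by its value at one point.

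For $\eta'$ sufficiently small and $0<|v|\leq\eta'$, the Leray spectral sequence gives
$$\widetilde H^{d-1}(F_f)=H^0(\mathbb B\times\{v\};\cR).$$
These groups form the local system of the Milnor fibration on $\D_{\eta'}-\{0\}$.

Fix a generic $\bt$, so small that the critical values of $f_\bt$ lie in the interior of $\D_{\eta'}$, and that Proposition~\ref{prop:key} applies to $h=f_0$ and $g=f_\bt$ for all $k<q_0$. Write the vanishing homology of $f_\bt$ as
$$L=L_\Gamma\oplus\bigoplus_pL_p .$$
Here $p$ runs over the critical points in $V(f_\bt)$, and $L_\Gamma$ is the sum of the vanishing homologies of the remaining critical points. Thus $\sum_p\dim L_p=\lambda^s$. The monodromy about $0$ is $T=\prod_pT_p$, and $T-1=\sum_p(T_p-1)$.

Restricting sections to $\{\bt\}$ embeds the Milnor local system in $\cR|_{\{\bt\}\times(\D_{\eta'}-\{0\})}$. This identifies $\widetilde H^{d-1}(F_f)$ with a $T$-stable subspace $K\subseteq L^*$. Every element of $K$ continues into the stalks of $\cR$ at the non-zero critical values. Hence $K$ annihilates $L_\Gamma$, and the restriction map
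$$\operatorname{res}:\widetilde H^{n-s}(F_f)\longrightarrow\bigoplus_pL_p^*$$
is injective. The defect is the dimension of its cokernel.

We prove the Main Theorem in the following stronger form.

\begin{thm}\label{thm:main}
Suppose that we are not in the trivial case, and let $\nu$ be an $s$-dimensional component of $\Sigma f$. Then the minimal polynomial of the monodromy on the cokernel of $\operatorname{res}$ has degree at least $k_\nu$. Consequently, for every field $\K$,
$$\tilde b_{n-s}\ \leq\ \lambda^s-k_\nu\ \leq\ \lambda^s-m_\nu+1 .$$
If $s=1$, then also $\tilde b_n\leq\lambda^0-k_\nu$.
\end{thm}

\begin{proof}
Let $Q\subseteq\bigoplus_pL_p$ be the smallest $T$-stable subspace containing $(T-1)L_\Gamma$. Since $K$ is $T$-stable and annihilates $L_\Gamma$, it annihilates $Q$. So the cokernel of $\operatorname{res}$ maps equivariantly onto $Q^*$.

Choose one of the points $p$ on $\nu$. Let $Q_p$ be the projection of $Q$ to $L_p$; it is an equivariant quotient of $Q$. Let $P_1$ be the minimal polynomial of $T_p$ on $Q_p$, with $P_1=1$ if $Q_p=0$. It suffices to show that
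\begin{equation}\label{eq:Qp}
\deg P_1\geq k_\nu .
\end{equation}

Put $P:=(X-1)P_1$, so that $P(1)=0\neq P(0)$. For $\Delta\in L_\Gamma$, the vector $(T_p-1)\Delta$ is the $L_p$-component of $(T-1)\Delta$. It therefore lies in $Q_p$, and $P(T_p)\Delta=0$. For $p'\neq p$, the operator $T_p$ is the identity on $L_{p'}$, so $P(T_p)L_{p'}=0$. Thus $P(T_p)$ kills the vanishing homology of every critical point of $f_\bt$ other than $p$. There is at least one such point, because $\Gamma\neq\emptyset$.

If \eqref{eq:Qp} failed, we would have $\deg P\leq k_\nu<\min(q_0,q_\nu)$. This would contradict Proposition~\ref{prop:key}, with $k=\deg P$. So \eqref{eq:Qp} holds. The bound on $\tilde b_n$ follows from \eqref{eq:euler}.
\end{proof}

Since $\K$ is arbitrary, the theorem also bounds torsion: the group $\widetilde H_{n-s}(F_f;\Z)$ can be generated by $\lambda^s-k_\nu$ elements.

\begin{cor}\label{cor:one}
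If $\tilde b_{n-s}=\lambda^s-1$ for some field $\K$, then $\mo_\nu=1$ for every $\nu$.
\end{cor}

\begin{proof}
We are not in the trivial case. If $\mo_\nu\geq2$, then neither $f_0$ nor the transversal singularity along $\nu$ is a Morse germ. By Proposition~\ref{prop:teissier}, $k_\nu\geq2$, and so the defect is at least $2$.
\end{proof}

L\^e and Massey deduced from their theorem that the sum of the constant sheaves of full rank $\mo_\nu$, over all the $\nu$, cannot split off from the vanishing cycles. We can treat one component at a time, and bound the rank which splits off. Below, the constant sheaf on $\nu$ is extended by zero.

\begin{cor}\label{cor:perv}
Suppose that the generic $s$-dimensional relative polar variety of $f$ is not empty, and let $\nu$ be a smooth $s$-dimensional component of $\Sigma f$. If $\K^r_\nu[s]$ is a direct summand of the perverse sheaf $\phi_f[-1]\K_\U[n+1]$, then $r\leq\mo_\nu-m_\nu+1$.
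\end{cor}

\begin{proof}
Choose generic coordinates, so that exactly one of the points $p$ lies on $\nu$. The map $\operatorname{res}$ compares the stalk of the vanishing cycles at $\0$ with the stalks at the points over $\bt$. So the summand gives an $r$-dimensional subspace of the image of $\operatorname{res}$ which is contained in $L_p^*$. This subspace annihilates $Q$, and hence $Q_p$. By \eqref{eq:Qp}, $\dim Q_p\geq m_\nu-1$.
\end{proof}

\section{Comments, Questions, and Counterexamples}\label{sec:cqc}

In this section, $s=1$. We show first that Theorem~\ref{thm:main} is sharp.

\begin{exm}\label{ex:sharp}
Let $n\geq1$, $m\geq2$ and $f=z_0^mz_1^m+z_2^2+\dots+z_n^2$, and slice by a generic hyperplane. The critical locus consists of two lines, with transversal type $A_{m-1}$. So $\lambda^1=2(m-1)$, $q_\nu=m$, $q_0=2m$ and $k_\nu=m-1$.

The Milnor fiber of $z_0^mz_1^m$ has $m$ components. By the Sebastiani--Thom theorem \cite{Ok},
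$$\tilde b_{n-1}=m-1=\lambda^1-k_\nu .$$
When $n=1$, we also have $m_\nu=m$.
\end{exm}

In this example, the defect is half of $\lambda^1$. That suggests a much stronger statement.

\begin{ques}
Outside the trivial case, must the defect be at least a fixed fraction of $\lambda^1$? Must it at least tend to infinity with $\lambda^1$?
\end{ques}

Both answers are negative, even when the critical locus is a line.

\begin{exm}\label{ex:node}
Let $n\geq2$ and $m\geq2$. Let $G(z_1,\dots,z_n)$ be a form of degree $m$ whose projective zero set has exactly one singular point, an ordinary double point at $[1:0:\dots:0]$. Put
$$f:=G+z_0z_1^m+z_1^{m+1}.$$

The cone $V(\partial G/\partial z_2,\dots,\partial G/\partial z_n)\subseteq\C^n$ has the $z_1$-axis as a reduced component. On any other component, $\partial G/\partial z_1$ vanishes only at the origin. These other components are therefore lines, and for small $z_0$ they carry no critical point of $f_{z_0}$ near the origin, except the origin itself. On the $z_1$-axis,
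$$\partial f/\partial z_1=z_1^{m-1}\big(mz_0+(m+1)z_1\big).$$
Hence $\Sigma f$ is the $z_0$-axis, and $\Gamma$ is the reduced line $V(mz_0+(m+1)z_1,z_2,\dots,z_n)$. It follows that $\lambda^0=(\Gamma\cdot V(z_1^m))_\0=m$.

The same calculation shows that $G+z_0z_1^m$ has an isolated critical point for small $z_0\neq0$. So $m_\nu=m$ and $\lambda^1=(m-1)^n$. Now \eqref{eq:euler} and Theorem~\ref{thm:main} give
$$(m-1)^n-m\ \leq\ \tilde b_{n-1}\ \leq\ (m-1)^n-m+1 .$$
For fixed $n$, the ratio $\tilde b_{n-1}/\lambda^1$ tends to $1$ as $m$ grows. For $m=3$, the defect is at most $3$, while $\lambda^1=2^n$.
\end{exm}

The number $k_\nu$ involves the central singularity $f_0$ as well as the transversal one.

\begin{ques}
Can $\min(q_0,q_\nu)$ be replaced by $q_\nu$ in the Main Theorem?
\end{ques}

It cannot.

\begin{exm}\label{ex:composite}
Let $j\geq4$ and $f=(z_1^2+z_0z_2)^2+z_2^j$. The critical locus is the $z_0$-axis, and the transversal type is $A_{2j-1}$. So $\lambda^1=2j-1$ and $q_\nu=2j$. On the other hand, $f_0=z_1^4+z_2^j$ has $q_0=j$.

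The polynomial $f$ is weighted homogeneous, so we may take $F_f=f^{-1}(1)$. The map $(z_1^2+z_0z_2,\,z_2)$ sends $F_f$ to the curve $a^2+b^j=1$, whose first Betti number is $j-1$. Its restriction to $z_0=0$ is a branched double covering. The map is therefore injective on rational cohomology, and $\tilde b_1\geq j-1$. Thus the defect is at most $j=q_\nu/2$.
\end{exm}

These examples leave two questions, which we have not been able to answer.

\begin{ques}\label{q:last}
Suppose that $n\geq2$ and $m_\nu\geq3$, and that we are not in the trivial case. Is the defect always at least $m_\nu$?
\end{ques}

By Example~\ref{ex:node}, no larger bound is possible. Theorem~\ref{thm:main} answers Question~\ref{q:last} positively when $q_0$ and $q_\nu$ both exceed $m_\nu$. In the remaining cases one would need Proposition~\ref{prop:key} with $k$ equal to a polar quotient, and then the function $\xi$ no longer vanishes at the origin on the corresponding branch.

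\begin{ques}
Outside the trivial case, does the defect tend to infinity with $q_\nu$ alone? In view of Example~\ref{ex:composite}, it can grow no faster than $q_\nu/2$.
\end{ques}

\end{document}
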